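\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{Two-Sided Universal Estimate for Prediction Errors under Bounded Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the largest mean-squared prediction error that deterministic and stochastic modeling errors of given amplitudes can cause along a trajectory. Our estimate, the Weighted Sensitivity (WS), is the value of a convex problem built from the left Cauchy--Green tensor of the known model. For every system, in any dimension and over any time interval, the leading-order worst case lies between $(2/\pi)\,\WS$ and $\WS$. This factor is sharp, and no polynomial-time estimate has a better one unless $\mathrm{P}=\mathrm{NP}$. As an estimate of the same worst case, the Model Sensitivity of Kasz\'as and Haller can be too large by a factor proportional to the dimension, or too small by a factor approaching two. We extend both sides of our estimate to finite amplitudes, with explicit remainders that require no smoothness of the errors. We also obtain a Gaussian tail bound with the optimal exponent, and the best bound that can be formed from Finite-Time Lyapunov Exponents alone.
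\end{abstract}

\maketitle

\begin{quotation}
A small upper bound on the prediction error shows that a forecast is reliable. A large one shows nothing, unless the bound is known to be nearly attained for the system at hand. We introduce a scalar field over the phase space that has this property for all systems. At leading order, no modeling error of the prescribed size produces a larger root-mean-square deviation than the field predicts, and some smooth modeling error produces more than 79\% of it. The field is computed from the idealized dynamics and the two error amplitudes.
\end{quotation}

\section{\label{sec:intro}Introduction}

The equations used to predict a physical process differ from the true ones by terms that are largely unknown. Often only the size of these terms can be estimated. The natural measure of the reliability of a prediction is then the largest deviation that errors of this size can produce.

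Kasz\'as and Haller\cite{KH} bounded the leading-order deviation by their Model Sensitivity (MS), a time integral of invariants of the Cauchy--Green strain tensor. They showed that their bound is attained by scalar linear equations. Two questions remain. The first is how far the bound lies from the true worst case for other systems. The second concerns uniformity. Their theorem fixes a smooth modeling error and then lets its amplitude tend to zero, so its range of validity depends on the unknown error.

A related line of work treats noise with a prescribed diffusion matrix. Balasuriya\cite{Bal} defined the stochastic sensitivity as the largest directional variance in the small-noise limit. Blake, Maclean and Balasuriya\cite{Blake} extended it to all dimensions and bounded the linearization error by Gronwall-type constants that involve the Lipschitz constant of the noise coefficient. Information inequalities compare statistics of two stochastic models.\cite{BU} They now cover changes in both drift and diffusion, provided that the reference model is uniformly elliptic.\cite{Birrell}

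In control theory, Jafarpour, Liu and Chen\cite{JLC} proved concentration bounds for the distance between noisy and noise-free trajectories with the same open-loop input. Liu \emph{et al.}\cite{Liu} recently allowed time-varying metrics. These bounds hold for noise of any size, but rely on global contraction rates. Like the MS, they are upper bounds whose tightness is shown on particular linear systems.

Guarantees for every system are known in the absence of noise. The worst-case response of a linear system is then an operator norm, whose square a semidefinite program approximates within the factor $\pi/2$. This is the little Grothendieck inequality,\cite{Rietz,Nesterov} and related approximations apply to peak-to-peak gains.\cite{JKN} It is also known that linear-quadratic problems with constraints on second moments can be solved by convex duality.\cite{Gattami} Neither result covers errors of bounded \emph{amplitude} acting together with noise. In that case a state-dependent drift error can reinforce whatever displacement the noise has already produced, and the worst case is a stochastic control problem.

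Here we solve this problem up to the factor $\pi/2$ for all systems. Our main result, Theorem~\ref{thm:main}, is a causal version of the little Grothendieck inequality. Its proof combines the duality just mentioned with a Gaussian rounding in the spirit of Rietz,\cite{Rietz} arranged so that the rounded error never anticipates the noise. Theorems~\ref{thm:finite} and~\ref{thm:tail} carry the estimate to the nonlinear system and to rare events, uniformly over all errors of the given size. Theorem~\ref{thm:opt} shows that the factor is optimal. Theorem~\ref{thm:geom} determines how far the MS and the Finite-Time Lyapunov Exponents (FTLE) can serve in place of the new estimate.

\section{\label{sec:setup}Set-up}

The known model is
\begin{equation}
\dot x=f_0(x,s),\qquad x\in\mathbb R^n,\quad s\in[t_0,t],\quad T:=t-t_0>0 .
\end{equation}
We assume that $f_0$ is measurable in $s$ and $C^2$ in $x$, that $f_0(0,\cdot)$ is bounded, and that
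$\|\nabla f_0\|\le L$ and $\|\nabla^2f_0\|\le K$. Here $\|\cdot\|$ is the operator norm. We write $\|\cdot\|_F$ for the Frobenius norm, and $\|X\|_p=(\EX|X|^p)^{1/p}$ for a random vector $X$. Integrals without limits are taken over $[t_0,t]$.

Let $x^0(s)$ be the model trajectory starting from $x_0$. The true trajectory solves the It\^o equation
\begin{equation}\label{eq:sde}
dx_s=f_0(x_s,s)\,ds+\varepsilon g_s\,ds+\varepsilon\sigma_s\,dW_s,\qquad x_{t_0}=x_0 .
\end{equation}
An \emph{error} is a pair $(g,\sigma)$ of progressively measurable processes on some filtered probability space that carries a Wiener process $W$ of any finite dimension. Given $r\ge0$, we call the error \emph{admissible} if
\begin{equation}\label{eq:adm}
|g_s|\le1,\qquad \|\sigma_s\|_F^2\le r .
\end{equation}
Thus $\varepsilon$ and $r\varepsilon^2$ play the roles of the amplitudes $\Delta_\infty$ and $\Delta^\sigma_\infty$ of Ref.~\onlinecite{KH}. An admissible error is \emph{regular} if $g_s=g(x_s,s)$ and $\sigma_s=\sigma(s)\in\mathbb R^{n\times n}$ for smooth functions with bounded derivatives. The \emph{worst-case trajectory uncertainty} is
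\begin{equation}
\mathcal E:=\sup_{\text{admissible}}\|x_t-x^0(t)\|_2 ,
\end{equation}
and $\mathcal E_{\rm reg}\le\mathcal E$ denotes the same supremum over regular errors. We bound $\mathcal E$ from above and $\mathcal E_{\rm reg}$ from below, so the results hold for every class of errors between these two.

Let $\phi_\tau^s$ be the fundamental matrix of $\dot\eta=\nabla f_0(x^0(s),s)\eta$ with $\phi_\tau^\tau=I$. It satisfies $\|\phi_\tau^s\|\le e^{L|s-\tau|}$, and $\Lambda_\tau^s:=\|\phi_\tau^s\|^2$ is the largest Cauchy--Green eigenvalue. We abbreviate
\begin{equation}
\phi(s):=\phi_s^t,\qquad a(s):=\sqrt{\Lambda_s^t},\qquad B(s):=\phi(s)\phi(s)^T ,
\end{equation}
so that $B$ is the left Cauchy--Green tensor. The linear response to an error, and its worst-case mean square, are
\begin{equation}\label{eq:eta}
\eta_s:=\int_{t_0}^s\phi_\tau^s\,(g_\tau\,d\tau+\sigma_\tau\,dW_\tau),\qquad
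V(r):=\sup_{\text{admissible}}\EX|\eta_t|^2 .
\end{equation}
In this notation, the Model Sensitivity\cite{KH} is
\begin{equation}
\MS(r)=\Big(\int a\,ds\Big)^2+r\int\tr B\,ds .
\end{equation}
We omit the argument $r$ when it is fixed.

\section{\label{sec:det}Deterministic worst-case sensitivity}

This section collects elementary and known facts that motivate our definition. For $r=0$, maximizing $v\cdot\eta_t$ first over $g$ and then over unit vectors $v$ gives
\begin{equation}
V(0)=D^2,\qquad D:=\max_{|v|=1}\int|\phi^Tv|\,ds .
\end{equation}
This is the support-function formula for the radius of a reachable set.\cite{KV} Since $|\phi(s)^Tv|\ge e^{-L|s-s'|}|\phi(s')^Tv|$ for all $s,s'$, we have
\begin{equation}\label{eq:Dlow}
D\ge\max_s a(s)\int_0^Te^{-Lu}\,du .
\end{equation}

The maximization that defines $D$ is not a convex problem. However, for a positive function $w$, the Cauchy--Schwarz inequality gives
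\begin{equation}\label{eq:detw}
D^2\le\int w\,ds\qquad\text{whenever}\qquad\int\frac{B}{w}\,ds\preceq I .
\end{equation}
The choice $w=a\int a\,ds$ returns $\MS(0)$. It ignores the fact that errors made at different times may be stretched into different directions. Optimizing over $w$ takes this into account, and is the semidefinite relaxation in the little Grothendieck inequality.\cite{Rietz,Nesterov}

Next, let $r\ge0$, but let $g$ and $\sigma$ be nonrandom. This is the situation at leading order when a fixed smooth error is evaluated on $x^0(s)$. It\^o's isometry gives $\EX|\eta_t|^2=|\int\phi g\,ds|^2+\int\|\phi\sigma\|_F^2\,ds$. The maximum of this expression under \eqref{eq:adm} is $D^2+r\int a^2ds$, which is at most $\MS$. Together with Minkowski's inequality for general errors, this shows that
\begin{equation}\label{eq:crude}
D^2+r\int a^2ds\ \le\ V\ \le\ \Big[D+\Big(r\int a^2ds\Big)^{1/2}\Big]^2 .
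\end{equation}

\section{\label{sec:stoch}Stochastic worst-case sensitivity}

If $g(x,s)$ varies over distances comparable to the prediction error, as an unresolved small-scale term may, then $g(x_s,s)$ is correlated with the noise. The drift and noise parts of $\eta_t$ are then no longer orthogonal. We account for this by measuring the noise in a time-dependent metric.

\begin{definition}
A \emph{weight} is a measurable function $w$ on $[t_0,t]$, bounded above and below by positive constants, for which
\begin{equation}
Q_w(s):=I-\int_s^t\frac{B(\tau)}{w(\tau)}\,d\tau
\end{equation}
is positive definite at $s=t_0$, and hence at all $s$. Let $\beta_w(s)$ be the largest eigenvalue of $\phi(s)^TQ_w(s)^{-1}\phi(s)$. The \emph{Weighted Sensitivity} is
\begin{equation}\label{eq:WS}
\WS(r)=\WS_{t_0}^t(x_0;r):=\inf_wJ(w),\qquad J(w):=\int(w+r\beta_w)\,ds .
\end{equation}
\end{definition}

The functional $J$ is convex, because $Q_w$ is concave in $w$ and matrix inversion is convex and decreasing. For $r=0$, we recover \eqref{eq:detw}. For $r>0$, the matrix $Q_w(s)^{-1}\succeq I$ measures how much the drift error can amplify noise injected at time $s$.

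For a step $h=T/N$, we put $s_k=t_0+kh$ and $I_k=(s_{k-1},s_k]$. We denote by $\WS_h$ the infimum in \eqref{eq:WS} over weights that are constant on each $I_k$.

\begin{thm}[Two-sided bound on the leading-order uncertainty]\label{thm:main}
For every model, initial condition, time interval and $r\ge0$, the following hold.

(i) The worst case over admissible errors satisfies
\begin{equation}\label{eq:main}
\frac2\pi\,\WS(r)\ \le\ \frac2\pi\,\WS\Big(\frac{\pi r}2\Big)\ \le\ V(r)\ \le\ \WS(r).
\end{equation}
The lower bounds remain valid if $\sigma$ is required to be nonrandom.

(ii) If \eqref{eq:adm} is relaxed to $\EX|g_s|^2\le1$ and $\EX\|\sigma_s\|_F^2\le r$, then the supremum of $\EX|\eta_t|^2$ equals $\WS(r)$.

(iii) $\sqrt{\WS}\le\sqrt{\WS_h}\le e^{2Lh}\sqrt{\WS}+he^{Lh}$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

\begin{rem}
The second term in \eqref{eq:main} equals $\inf_w\int(\frac2\pi w+r\beta_w)\,ds$. The factor $2/\pi$ therefore affects only the drift part of $J$. In root-mean-square terms, the worst case is at least $\sqrt{2/\pi}>0.79$ times the upper estimate.
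\end{rem}

We now return to the nonlinear equation \eqref{eq:sde}. Let $\rho$ be any positive continuous function on $[t_0,t]$ with $\rho(s)^2\ge\WS_{t_0}^s(x_0;r)$ for $s>t_0$. The strength of the nonlinearity along the trajectory is measured by the dimensionless number
\begin{equation}\label{eq:theta}
\theta:=\varepsilon K\int\omega\rho^2\,d\tau,\qquad
\omega(\tau):=\max_{s\in[\tau,t]}\frac{\sqrt{\Lambda_\tau^s}}{\rho(s)} .
\end{equation}
To control rare excursions, we also fix a number $G$ with $\|x_t-x^0(t)\|_4\le G$ for all admissible errors. A crude choice suffices. By Gronwall's lemma, $G=\varepsilon e^{LT}(T+2\sqrt{rT})$ is always allowed.

\begin{thm}[Two-sided bound at finite amplitude]\label{thm:finite}
For every $\varepsilon>0$,
\begin{align}
\mathcal E&\le\varepsilon\sqrt{\WS}+5\varepsilon\theta\rho(t)+\sqrt2\,G\,e^{-1/(20\theta^2)},\label{eq:up}\\
\mathcal E_{\rm reg}&\ge\varepsilon\sqrt{\tfrac2\pi\WS}-9\varepsilon\theta\rho(t).\label{eq:low}
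\end{align}
If $K=0$, all remainder terms are absent.
\end{thm}
\begin{proof}
See Appendix~\ref{app:2}.
\end{proof}

The remainders contain neither the dimension nor any derivative of the error. The global Lipschitz constant enters only through $G$, which multiplies a term that is exponentially small in $\theta^{-2}$.

\begin{rem}
Suppose that $\sqrt{\Lambda_\tau^s}\le Ce^{\lambda(s-\tau)}$ for $\tau\le s$ and that $\sqrt{\Lambda_{t_0}^t}\ge e^{\lambda T}/C$, with $\lambda>0$ and $T\ge1$. Suppose also that $G$ stays bounded as $T$ grows, as it does for dissipative models. By \eqref{eq:abelbound} below, we may take $\rho$ proportional to $e^{\lambda(s-t_0)}$, which gives $\theta=O(\varepsilon e^{\lambda T})$. By \eqref{eq:Dlow}, $\sqrt{\WS}$ is of order $e^{\lambda T}$. All remainders then have relative size $O(\varepsilon e^{\lambda T})$. The estimates thus remain informative until a fixed time before the predictability horizon $\lambda^{-1}\log(1/\varepsilon)$, even if $\lambda$ is much smaller than $L$.
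\end{rem}

The WS also controls individual realizations. Let $\nu$ be the largest eigenvalue of $\int B\,ds$. This number is the stochastic sensitivity\cite{Bal,Blake} for the diffusion matrix $I$. It turns out to govern the tails for all admissible errors.

\begin{thm}[Bound on the probability of large deviations]\label{thm:tail}
For every admissible error and every $y>0$,
\begin{equation}\label{eq:tail}
\PP\Big(|\eta_t|>\sqrt{\WS}+\sqrt{2r\nu y}\Big)\le e^{-y}.
\end{equation}
If $r>0$, there is no system for which $\nu$ can be replaced by a smaller number. Moreover, if $5\theta^2y\le1$, then with probability at least $1-5e^{-y}$,
\begin{equation}\label{eq:tailnl}
|x_t-x^0(t)|\le\varepsilon\Big(\sqrt{\WS}+\sqrt{2r\nu y}+5\theta\rho(t)\,y\Big).
\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{app:3}.
\end{proof}

\section{\label{sec:comp}Computation of the two-sided estimates}

The WS requires the same deformation gradients as the MS. With $B_k:=\int_{I_k}B\,ds$, let $S_h$ be the value of the semidefinite program
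\begin{gather}
\text{minimize}\quad h\sum_{k=1}^N\big(w_k+re^{2Lh}\mu_k\big)\quad\text{subject to}\nonumber\\
\begin{pmatrix}w_k&1\\1&p_k\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}\mu_kI&\phi(s_{k-1})^T\\ \phi(s_{k-1})&I-\sum_{j\ge k}p_jB_j\end{pmatrix}\succeq0,\qquad k=1,\dots,N.\label{eq:sdp}
\end{gather}
It has $3N$ scalar unknowns and blocks of size at most $2n$. Every feasible point gives a valid upper bound on $V$, by part (i) of the next theorem.

\begin{thm}[Computability and optimality]\label{thm:opt}
Fix $r\ge0$.

(i) We have $\WS\le S_h$. If $h\le1\le T$, then $S_h\le(1+C\sqrt h)\,\WS$, where $C$ depends only on $L$.

(ii) The supremum of $\WS/V$ over all systems equals $\pi/2$.

(iii) Consider linear models given by a list of rational matrices of norm at most one, each acting for one unit of time. Unless $\mathrm P=\mathrm{NP}$, there is no $c<\pi/2$ for which a polynomial-time algorithm always returns a number in $[V,cV]$.
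\end{thm}
\begin{proof}
See Appendix~\ref{app:4}.
\end{proof}

Semidefinite programs of polynomial size therefore reach every factor above $\pi/2$, while every factor below it is NP-hard to guarantee. Part (iii) is a reduction to a theorem of Bri\"et, Regev and Saket.\cite{BRS} Part (ii) adapts the classical extremal configuration for the little Grothendieck inequality. Both use the following volume-preserving flow.

\begin{example}[A shear flow with changing direction]\label{ex:shear}
Take $v_1,\dots,v_q\in\mathbb R^d$ with $|v_i|\le1$, and an integer $\ell\ge1$. Divide a time interval of length $T=2q\ell$ into $q$ equal blocks, and consider
\begin{equation}
\dot y=b(s)z,\qquad\dot z=0,\qquad(y,z)\in\mathbb R^d\times\mathbb R ,
\end{equation}
where $b=-v_i$ on the first half of block $i$ and $b=v_i$ on its second half. On this block,
\begin{equation}
\phi(s)=I+\chi(s)\begin{pmatrix}0&v_i\\0&0\end{pmatrix},
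\end{equation}
where $\chi(s)$ is the distance from $s$ to the nearer end of the block. The integral of $\chi$ over a block is $\ell^2$. Setting
\begin{equation}
\mathcal N:=\max_{|u|=1}\sum_{i=1}^q|v_i\cdot u| ,
\end{equation}
we find $|D-\ell^2\mathcal N|\le T$. Since $a\le1+\ell\le2\ell$, the estimate \eqref{eq:crude} gives
\begin{equation}\label{eq:shear}
\big|\ell^{-2}\sqrt V-\mathcal N\big|\le2q/\ell+\sqrt{8rq/\ell}.
\end{equation}
On the other hand, $\sqrt{\MS}\ge\int a\,ds\ge\ell^2\sum_i|v_i|$. The MS adds up the shears as if they were parallel, whereas the true worst case depends on their directions.
\end{example}

\section{\label{sec:geom}Geometric structure of the worst-case uncertainty}

The function $a$ carries the same information as the FTLE\cite{Haller} along the trajectory, since $a(s)=\exp[(t-s)\,\mathrm{FTLE}_s^t]$. We now ask what can be concluded from $a$ alone. The answer is given by the scalar Abel equation
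\begin{equation}\label{eq:abel}
\dot m=a+\frac{ra^2}{2m},\qquad m(t_0)=0,\qquad m>0\ \text{ on }(t_0,t].
\end{equation}

\begin{thm}[Optimal FTLE bound and comparison with the MS]\label{thm:geom}
Problem \eqref{eq:abel} has a unique solution, and the following hold.

(i) For every system,
\begin{equation}\label{eq:abelbound}
\WS\le m(t)^2\le\Big[\int a\,ds+\Big(r\int a^2ds\Big)^{1/2}\Big]^2 .
\end{equation}

(ii) If $n\ge2$ and $B=a^2I$, then $V=\WS=m(t)^2$. Consequently, for $n\ge2$, the number $m(t)^2$ is the maximum of $V$ over all systems with a given function $a$.

(iii) For every system,
\begin{equation}\label{eq:MScomp}
\frac2{\pi n}\,\MS\le V\le2\,\MS .
\end{equation}
For each $r>0$, both constants are asymptotically sharp as $n\to\infty$. Moreover, for $r>0$ and $c<2$, there is a linear system with $\mathcal E_{\rm reg}^2>c\,\varepsilon^2\MS$ for all $\varepsilon>0$.
\end{thm}
\begin{proof}
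See Appendix~\ref{app:5}.
\end{proof}

In part (ii), the worst drift error points radially outward and the worst noise acts perpendicularly to the current deviation. Such tangential motion also appears in the martingale control problems of Cox and Robinson.\cite{CR}

\begin{rem}
Part (iii) does not contradict Theorem~5 of Ref.~\onlinecite{KH}, which concerns one fixed error. It shows that the threshold $\varepsilon_0$ of that theorem cannot be chosen from the model and the error amplitudes alone.
\end{rem}

\begin{example}[A model at rest]
Let $f_0=0$, $n\ge2$ and $r>0$. Integrating \eqref{eq:abel} gives $m(t)-\frac r2\log(1+2m(t)/r)=T$. Hence
\begin{equation}
V=m(t)^2>T^2+rT\log(1+2T/r),\qquad\MS=T^2+nrT .
\end{equation}
Even without any stretching, $V$ exceeds the MS once $T\ge r(e^n-1)/2$.
\end{example}

Finally, \eqref{eq:Dlow} and \eqref{eq:crude} show that for $T\ge2$,
\begin{equation}
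\frac{\log V}{2T}=\sup_{s\in[t_0,t)}\frac{t-s}T\,\mathrm{FTLE}_s^t+O\Big(\frac{\log T}T\Big),
\end{equation}
with a constant that depends only on $L$ and $r$. On this logarithmic scale, the worst case is set by the most sensitive starting time along the trajectory, which need not be $t_0$.

\section{Conclusions}

We have determined the worst-case leading-order mean-squared prediction error under bounded drift and noise errors up to the factor $\pi/2$, separately for every trajectory of every model. The estimate is exact when the amplitudes are prescribed in the mean-square sense, and for conformal deformations in two or more dimensions. Because it is two-sided, a large value of the WS proves that a prediction is sensitive to some smooth modeling error.

The results have two limitations. In general they do not give $V$ exactly, which by Theorem~\ref{thm:opt} cannot be expected of an efficient method in arbitrary dimension. Also, the nonlinear estimates are informative only for small $\theta$, and their numerical constants have not been optimized. For large noise, contraction-based bounds\cite{JLC,Liu} may be preferable. We leave open the best constant in \eqref{eq:main} for a fixed dimension, such as $n=2$ or $n=3$.

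\section*{Data Availability Statement}
This work is analytical. It uses no data and reports no numerical computations.

\section{Appendix}

\subsection{\label{app:1}Proof of Theorem 1}

Let $V_*(r)\ge V(r)$ denote the supremum in part (ii).

\emph{Step 1: Upper bound.} For an error with $\EX\int(|g|^2+\|\sigma\|_F^2)\,ds<\infty$, put
\begin{equation}\label{eq:Y}
Y_s:=\int_{t_0}^s\phi(\tau)\,(g_\tau\,d\tau+\sigma_\tau\,dW_\tau),
\end{equation}
so that $Y_t=\eta_t$. For a weight $w$, the matrix $P=Q_w^{-1}$ satisfies $\dot P=-PBP/w$ and $P(t)=I$. By It\^o's formula, the drift of $Y^TPY$ is
\[
-|\phi^TPY|^2/w+2g\cdot\phi^TPY+\tr(\sigma^T\phi^TP\phi\,\sigma).
\]
The stochastic integral has mean zero, by the Burkholder--Davis--Gundy inequality and $\EX\sup_s|Y_s|^2<\infty$. Completing the square gives
\begin{equation}\label{eq:id}
\EX|\eta_t|^2=\EX\int\Big[w|g|^2+\tr(\sigma^T\phi^TP\phi\,\sigma)-w\Big|g-\frac{\phi^TPY}{w}\Big|^2\Big]ds .
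\end{equation}
The trace is at most $\beta_w\|\sigma\|_F^2$. Hence $V\le V_*\le\WS\le\WS_h$.

\emph{Step 2: Duality on a grid.} Call an error \emph{Gaussian} if $\sigma$ is nonrandom with $\|\sigma\|_F^2\le r$, the processes $g$ and $W$ are jointly centered Gaussian, and $\EX\int|g|^2ds<\infty$. To such an error we assign the vector $(c_0,\dots,c_N)$ with
\[
c_0=\EX|\eta_t|^2,\qquad c_k=\EX\int_{I_k}|g|^2ds\quad(k\ge1).
\]
The set $\mathcal C$ of these vectors is convex. Indeed, realize two Gaussian errors independently on a product space. For $\alpha\in[0,1]$, the Gaussian error
\[
g=\sqrt\alpha\,g^1+\sqrt{1-\alpha}\,g^2,\qquad
\sigma=\big(\sqrt\alpha\,\sigma^1,\ \sqrt{1-\alpha}\,\sigma^2\big),\qquad W=(W^1,W^2)
\]
has the vector $\alpha c^1+(1-\alpha)c^2$.

Let $\mathcal G:=\sup\{c_0:c\in\mathcal C,\ c_1,\dots,c_N\le h\}$, which is finite. The point $0\in\mathcal C$ satisfies the constraints strictly. By the Lagrange multiplier theorem for convex programs, there are $w_1,\dots,w_N\ge0$ such that
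\begin{equation}\label{eq:lag}
c_0-\sum_{k=1}^Nw_kc_k\le\mathcal G-\int w\,ds\qquad\text{for all }c\in\mathcal C,
\end{equation}
where $w:=w_k$ on $I_k$.

First take $\sigma=0$ and $g=\xi u(s)$, where $u\in L^2$ is nonrandom and $\xi$ is a standard normal variable known at time $t_0$. Since $u$ can be scaled freely, \eqref{eq:lag} implies
\[
\Big|\int\phi u\,ds\Big|^2\le\int w|u|^2ds .
\]
The choice $u=\mathbf 1_{I_k}\phi^Tv$ with $v\ne0$ shows that $w_k>0$, because $B$ is positive definite. The choice $u=\phi^Tv/w$ gives $|Rv|^2\le v^TRv$ for $R:=\int B/w\,ds$ and all $v$. Thus $R\preceq I$, and $w':=(1+\delta)w$ is a weight for every $\delta>0$.

Next, let $W$ be scalar, and let $\sigma(s)$ be $\sqrt r$ times a measurably chosen unit eigenvector belonging to $\beta_{w'}(s)$. Let $g=\phi^TQ_{w'}^{-1}Y/w'$. Then \eqref{eq:Y} is a linear equation with additive noise, so this error is Gaussian. By \eqref{eq:id},
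\[
c_0=(1+\delta)\sum_kw_kc_k+r\int\beta_{w'}\,ds .
\]
Inserting this into \eqref{eq:lag} gives $\int(w+r\beta_{w'})\,ds\le\mathcal G$, so that $J(w')\le(1+\delta)\mathcal G$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:dual}
\WS_h\le\mathcal G .
\end{equation}

\emph{Step 3: Delay.} Take a Gaussian error with $c_1,\dots,c_N\le h$, and set
\[
U_k:=\frac1h\int_{I_k}\phi_s^{s_k}g_s\,ds .
\]
This vector is known at time $s_k$, and $\|U_k\|_2\le e^{Lh}$ by the Cauchy--Schwarz inequality. Moreover,
$\eta_t=h\sum_{k=1}^N\phi(s_k)U_k+\int\phi\sigma\,dW$.
Define a new error by $\sigma'=e^{-2Lh}\sigma$, by $g'=0$ on $I_1$, and by
\begin{equation}\label{eq:delay}
g'_s=e^{-2Lh}\phi_{s_k}^sU_k\qquad\text{for }s\in I_{k+1},\quad1\le k<N .
\end{equation}
It satisfies $\EX|g'_s|^2\le1$. Since $\phi(s)\phi_{s_k}^s=\phi(s_k)$ and $\phi(s_N)=I$, its response is $\eta'_t=e^{-2Lh}(\eta_t-hU_N)$. Therefore, by \eqref{eq:dual},
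\begin{equation}\label{eq:delayed}
\sup\|\eta'_t\|_2\ge e^{-2Lh}\big(\sqrt{\WS_h}-he^{Lh}\big),
\end{equation}
where the supremum runs over the errors obtained in this way. The left-hand side is at most $\sqrt{V_*}\le\sqrt{\WS}$. This proves (iii), and (ii) follows as $h\to0$.

\emph{Step 4: Causal rounding.} Let $\kappa=\sqrt{2/\pi}$, and perform Steps 2 and 3 with $r/\kappa^2$ in place of $r$. Diagonalizing the covariance of $U_k$, write $U_k=\sum_i\alpha_{ki}\xi_{ki}e_{ki}$. Here $\alpha_{ki}>0$, the vectors $e_{ki}$ are orthonormal for fixed $k$, and the $\xi_{ki}$ are standard normal. Put
\[
\hat U_k:=\sum_i\alpha_{ki}\operatorname{sign}(\xi_{ki})\,e_{ki}.
\]
This vector is a function of $U_k$, so it is known at time $s_k$. It satisfies the pointwise bound $|\hat U_k|^2\le\sum_i\alpha_{ki}^2=\EX|U_k|^2\le e^{2Lh}$. Define $\hat g$ by \eqref{eq:delay} with $\hat U_k$ in place of $U_k$, and let $\hat\sigma=\kappa\sigma'$. The error $(\hat g,\hat\sigma)$ is admissible for the original value of $r$, and $\hat\sigma$ is nonrandom. Let $\hat\eta_t$ be its response.

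Let $\mathcal H$ be the closed linear span in $L^2(\PP)$ of the components of $g$ and $W$, and let $\Pi$ be the orthogonal projection onto this Gaussian space. The variables $\xi_{ki}$ and the components of $\int\phi\sigma'dW$ belong to $\mathcal H$. If $\xi\in\mathcal H$ is standard normal, every element of $\mathcal H$ is a multiple of $\xi$ plus a centered variable independent of $\xi$. Since $\EX|\xi|=\kappa$, it follows that $\Pi\operatorname{sign}(\xi)=\kappa\xi$. Hence $\Pi\hat U_k=\kappa U_k$ and $\Pi\hat\eta_t=\kappa\eta'_t$, and so
\[
\sqrt{V(r)}\ge\|\hat\eta_t\|_2\ge\kappa\|\eta'_t\|_2 .
\]
Using \eqref{eq:delayed} and letting $h\to0$, we obtain $V(r)\ge\kappa^2\,\WS(r/\kappa^2)$. Since $\WS$ is nondecreasing in $r$, this proves (i). \qed

\subsection{\label{app:2}Proof of Theorem 2}

We first show that regular errors are as harmful as the errors built above.

\begin{lem}\label{lem:reg}
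Every admissible error with nonrandom $\sigma$ satisfies $\|x_t-x^0(t)\|_2\le\mathcal E_{\rm reg}$.
\end{lem}
\begin{proof}
By Gronwall's lemma, $x_t\in L^2(\PP)$ depends continuously on $(g,\sigma)\in L^2(ds\otimes\PP)$. If $r=0$, each sample path is the solution for a nonrandom function $g(s)$, and it suffices to mollify that function.

Let $r>0$. We mollify $\sigma$, shrink it slightly, and append a small multiple of $I$ driven by an independent Wiener process. We may therefore assume that $\Gamma=\sigma\sigma^T$ is smooth and positive definite, with $\tr\Gamma\le r$.

We use Gy\"ongy's mimicking theorem\cite{Gyongy} in the form of Corollary~3.7 of Ref.~\onlinecite{BS}. It concerns an It\^o process $dx_s=b_sds+\Sigma_sdW_s$ with $\EX\int(|b|+\|\Sigma\Sigma^T\|)\,ds<\infty$. It states that the equation with drift $\EX[b_s|x_s=x]$ and diffusion matrix $\EX[\Sigma_s\Sigma_s^T|x_s=x]$ has a weak solution with the same one-time distributions as $x_s$. In our case this equation is
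\[
dx_s=\big[f_0(x_s,s)+\varepsilon\bar g(x_s,s)\big]ds+\varepsilon\Gamma(s)^{1/2}dW_s ,
\]
with a measurable $\bar g$ satisfying $|\bar g|\le1$.

Let $\PP_0$ be the law of the unique solution for $\bar g=0$. By Girsanov's theorem, the law of any weak solution has the density
\[
\mathcal Z(\bar g)=\exp\Big(\int\Gamma^{-1/2}\bar g\cdot dW-\frac12\int|\Gamma^{-1/2}\bar g|^2ds\Big)
\]
with respect to $\PP_0$, where $W$ is the driving process under $\PP_0$. Choose smooth, compactly supported functions $g_j$ with $|g_j|\le1$ and $\EX_{\PP_0}\int|g_j-\bar g|^2(x_s,s)\,ds\to0$. The densities $\mathcal Z(g_j)$ converge to $\mathcal Z(\bar g)$ in probability and are bounded in $L^4(\PP_0)$, so they converge in $L^2(\PP_0)$. Since $|x_t-x^0(t)|^2\in L^2(\PP_0)$, the mean-squared deviations for the regular errors $(g_j,\Gamma^{1/2})$ converge to the given one.
\end{proof}

If $K=0$, then $x_t-x^0(t)=\varepsilon\eta_t$, and the theorem follows from Theorem~\ref{thm:main} and the lemma. From now on, let $K>0$ and fix an admissible error.

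\emph{Step 1: Moments of the linear response.} Fix $s>t_0$, and assume first that $r>0$. For $u\le s$, set
\[
M_u=\int_{t_0}^u\phi_\tau^s\sigma_\tau\,dW_\tau,\qquad v(u)=r\int_{t_0}^u\Lambda_\tau^s\,d\tau .
\]
For integers $j\ge1$, It\^o's formula gives $\frac d{du}\EX|M_u|^{2j}\le j(2j-1)\,\dot v\,\EX|M_u|^{2j-2}$. By induction, $\EX|M_s|^{2j}\le(2j-1)!!\,v(s)^j$. Let $D_s$ be the quantity $D$ for the final time $s$. The Cauchy--Schwarz inequality gives
\[
|\eta_s|^2\le(D_s+|M_s|)^2\le\big(D_s^2+v(s)\big)\big(1+|M_s|^2/v(s)\big).
\]
The first factor on the right is at most $\rho(s)^2$, by \eqref{eq:crude} and \eqref{eq:main}. Thus all integer moments of $|\eta_s|^2/\rho(s)^2$ are at most those of $1+\xi^2$, with $\xi$ standard normal. The same is true for $r=0$, since then $|\eta_s|\le\rho(s)$. Jensen's inequality passes these bounds to the weighted average
\[
Z:=\frac{\int\omega|\eta|^2d\tau}{\int\omega\rho^2d\tau}.
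\]
In particular,
\begin{equation}\label{eq:Z}
\EX|\eta_t|^4\le6\rho(t)^4,\qquad\EX Z^2\le6,\qquad\EX e^{2Z/5}\le e^{2/5}\sqrt5<4 .
\end{equation}

\emph{Step 2: A pathwise estimate.} The difference $\zeta_s:=x_s-x^0(s)-\varepsilon\eta_s$ contains no stochastic integral. It satisfies $\zeta_s=\int_{t_0}^s\phi_\tau^sR_\tau\,d\tau$, where the Taylor remainder of $f_0$ obeys
\[
|R_\tau|\le\tfrac K2|\varepsilon\eta_\tau+\zeta_\tau|^2\le K\big(\varepsilon^2|\eta_\tau|^2+|\zeta_\tau|^2\big).
\]
By \eqref{eq:theta}, we have $\|\phi_\tau^s\|\le\rho(s)\omega(\tau)$. Therefore
\[
\frac{|\zeta_s|}{\rho(s)}\le z(s):=\varepsilon\theta Z+K\int_{t_0}^s\omega|\zeta|^2d\tau ,
\qquad\dot z\le K\omega\rho^2z^2 .
\]
Since $K\int\omega\rho^2d\tau=\theta/\varepsilon$, integration gives $z(t)\le\varepsilon\theta Z/(1-\theta^2Z)$ whenever $\theta^2Z<1$. Hence
\begin{equation}\label{eq:path}
|\zeta_t|\le2\varepsilon\theta\rho(t)Z\qquad\text{on the event }A:=\{\theta^2Z\le\tfrac12\}.
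\end{equation}

\emph{Step 3: Conclusion.} From \eqref{eq:Z}, \eqref{eq:path} and Markov's inequality,
\[
\|\zeta_t\mathbf 1_A\|_2\le2\sqrt6\,\varepsilon\theta\rho(t),\qquad
\PP(A^c)\le\min\big\{4e^{-1/(5\theta^2)},\,24\theta^4\big\}.
\]
H\"older's inequality now gives
\[
\|x_t-x^0(t)\|_2\le\varepsilon\|\eta_t\|_2+2\sqrt6\,\varepsilon\theta\rho(t)+G\,\PP(A^c)^{1/4}.
\]
Together with Theorem~\ref{thm:main} and $2\sqrt6<5$, this proves \eqref{eq:up}. In the other direction,
\begin{align*}
\|x_t-x^0(t)\|_2&\ge\varepsilon\|\eta_t\|_2-\varepsilon\|\eta_t\|_4\,\PP(A^c)^{1/4}-\|\zeta_t\mathbf 1_A\|_2\\
&\ge\varepsilon\|\eta_t\|_2-\big(\sqrt{12}+2\sqrt6\big)\,\varepsilon\theta\rho(t),
\end{align*}
and $\sqrt{12}+2\sqrt6<9$. We take the supremum over admissible errors with nonrandom $\sigma$. Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:reg} then give \eqref{eq:low}. \qed

\subsection{\label{app:3}Proof of Theorem 3}

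We combine Marton's conditioning argument\cite{Marton} with L\'eonard's approach to Girsanov's theorem.\cite{Leonard} The argument works because the pointwise constraints \eqref{eq:adm} survive a change of measure.

For $r=0$, we have $|\eta_t|\le D\le\sqrt{\WS}$, so \eqref{eq:tail} holds. Let $r>0$, and suppose that the event $F$ in \eqref{eq:tail} has positive probability. Put $\QQ=\PP(\,\cdot\,|F)$ and $H=-\log\PP(F)$. For a bounded progressive process $u$, Jensen's inequality and the exponential martingale give
\[
\EX_\QQ\Big[\int u\cdot dW-\frac12\int|u|^2ds\Big]
\le\log\EX_\QQ e^{\int u\cdot dW-\frac12\int|u|^2ds}\le H .
\]
Rescaling $u$ yields $|\EX_\QQ\int u\cdot dW|\le(2H\,\EX_\QQ\int|u|^2ds)^{1/2}$. By the Riesz representation theorem, there is a progressive process $b$ such that
\[
\EX_\QQ\int|b|^2ds\le2H,\qquad\EX_\QQ\int u\cdot dW=\EX_\QQ\int u\cdot b\,ds\quad\text{for all such }u .
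\]
Hence $\tilde W_s=W_s-\int_{t_0}^sb\,d\tau$ is a $\QQ$-martingale, and a $\QQ$-Wiener process by L\'evy's theorem. Under $\QQ$,
\[
\eta_t=\int\phi\,(g\,ds+\sigma\,d\tilde W)+\int\phi\sigma b\,ds .
\]
The first term is the response to an admissible error, so its $L^2(\QQ)$ norm is at most $\sqrt{\WS}$. For each unit vector $v$, the second term satisfies
\[
v\cdot\int\phi\sigma b\,ds\le\sqrt r\int|\phi^Tv|\,|b|\,ds\le\Big(r\nu\int|b|^2ds\Big)^{1/2}.
\]
Since $\QQ(F)=1$, we conclude that
\[
\sqrt{\WS}+\sqrt{2r\nu y}<\|\eta_t\|_{L^2(\QQ)}\le\sqrt{\WS}+\sqrt{2r\nu H}.
\]
Thus $H>y$, which proves \eqref{eq:tail}.

For optimality, let $v$ be a unit eigenvector of $\int B\,ds$ belonging to $\nu$. Take $g=0$ and $\sigma=\sqrt r\,\phi^Tv/|\phi^Tv|$, with scalar $W$. Then $v\cdot\eta_t$ is centered normal with variance $r\nu$. With any smaller constant in place of $\nu$, inequality \eqref{eq:tail} fails for large $y$.

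Finally, \eqref{eq:tailnl} follows directly from \eqref{eq:tail} if $K=0$. Otherwise, \eqref{eq:Z} gives $\PP(Z>5y/2)\le4e^{-y}$. If $5\theta^2y\le1$, the event $\{Z\le5y/2\}$ is contained in $A$, and on it $|\zeta_t|\le5\varepsilon\theta\rho(t)y$ by \eqref{eq:path}. A union bound completes the proof. \qed

\subsection{\label{app:4}Proof of Theorem 4}

(i) In \eqref{eq:sdp}, we may lower $p_k$ to $1/w_k$ without losing feasibility. Since $\phi$ is invertible, the second constraint then says that the step function $w$ is a weight and that $\mu_k\ge\beta_w(s_{k-1})$. Therefore $S_h$ is the infimum, over step weights, of
\[
\hat J(w):=\int w\,ds+re^{2Lh}h\sum_{k=0}^{N-1}\beta_w(s_k).
\]
For $s'\le s\le s'+h$, we have $Q_w(s)\succeq Q_w(s')$ and $\phi(s)=\phi(s')\phi_s^{s'}$. Hence $\beta_w(s)\le e^{2Lh}\beta_w(s')$, which gives
\begin{equation}\label{eq:Jhat}
J(w)\le\hat J(w)\le e^{4Lh}J(w)+re^{2Lh}h\,\beta_w(t_0).
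\end{equation}
The first inequality proves $\WS\le S_h$.

Now let $h\le1\le T$ and $w'=(1+\delta)w$. Then $J(w')\le(1+\delta)J(w)$. Also $Q_{w'}\succeq\frac\delta{1+\delta}I$, so that $\beta_{w'}(t_0)\le(1+1/\delta)\,a(t_0)^2$. In addition,
\[
J(w)\ge r\int a^2ds\ge r\,a(t_0)^2\int_0^1e^{-2Lu}du .
\]
Applying \eqref{eq:Jhat} to $w'$ with $\delta=\sqrt h$ gives $S_h\le(1+C_1\sqrt h)\WS_h$. Since $a(t)=1$, inequality \eqref{eq:Dlow} gives $\sqrt{\WS}\ge\int_0^1e^{-Lu}du$. Theorem~\ref{thm:main}(iii) then yields $\WS_h\le(1+C_2h)\WS$. Both constants depend only on $L$.

(ii) Every weight satisfies $\int a^2/w\,ds\le\tr\int B/w\,ds\le n$. By the Cauchy--Schwarz inequality, $(\int a\,ds)^2\le n\int w\,ds$. Since also $\tr B\le na^2\le n\beta_w$, every system obeys
\begin{equation}\label{eq:MSn}
\MS\le n\,\WS .
\end{equation}
In Example~\ref{ex:shear}, take unit vectors $v_i$ that become equidistributed on the sphere of $\mathbb R^d$ as $q\to\infty$. The functions $v\mapsto|v\cdot u|$ with $|u|=1$ are equicontinuous. Hence $\mathcal N/q\to\gamma_d$, the mean absolute value of one coordinate on the sphere, and $d\gamma_d^2\to2/\pi$ as $d\to\infty$. We have $\MS\ge q^2\ell^4$. Letting first $\ell\to\infty$ in \eqref{eq:shear} and then $q\to\infty$, we find that in dimension $n=d+1$,
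\begin{equation}\label{eq:sharp}
\sup\frac{\MS}V\ge\gamma_d^{-2}=(1+o(1))\,\frac{\pi n}2 .
\end{equation}
By \eqref{eq:MSn}, the supremum of $\WS/V$ over all dimensions is at least $\pi/2$. Theorem~\ref{thm:main} gives the reverse inequality.

(iii) Theorem~1.3 of Ref.~\onlinecite{BRS} states that, for each $\delta>0$, it is NP-hard to approximate the $\ell_2\to\ell_1$ norm of a real matrix within a factor greater than $\sqrt{2/\pi}+\delta$. For the matrix with rows $v_1,\dots,v_q$, this norm is $\mathcal N$. After a rational rescaling, $\frac12\le\max_i|v_i|\le1$, so that $\mathcal N\ge\frac12$. Take $\ell=jq$ in Example~\ref{ex:shear}. By \eqref{eq:shear}, a large fixed integer $j$ makes $\ell^{-2}\sqrt V$ approximate $\mathcal N$ to any prescribed relative accuracy. The model is a list of $2jq^2$ rational matrices of norm at most one. An algorithm with $c<\pi/2$ would therefore approximate $\mathcal N$ in polynomial time within a factor excluded by that theorem. \qed

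\subsection{\label{app:5}Proof of Theorem 5}

Let $m_\delta$ solve the differential equation in \eqref{eq:abel} with $m_\delta(t_0)=\delta>0$. The right-hand side is nonincreasing in $m$, so the distance between two positive solutions does not increase. Also $m_\delta(s)\ge\int_{t_0}^sa\,d\tau$. Hence $m_\delta$ converges uniformly, as $\delta\to0$, to a solution of \eqref{eq:abel}, and this solution is unique.

(i) Take an error as in Theorem~\ref{thm:main}(ii), and put $\mu(s)=\EX|Y_s|^2$, with $Y$ from \eqref{eq:Y}. It\^o's formula and the Cauchy--Schwarz inequality give
\[
\dot\mu\le2a\sqrt\mu+ra^2 .
\]
The positive function $m_\delta^2$ satisfies the corresponding equation and starts above $\mu$. By comparison, $\mu\le m_\delta^2$. Theorem~\ref{thm:main}(ii) then yields $\WS\le m(t)^2$. Furthermore, $m(s)^2\ge r\int_{t_0}^sa^2d\tau$. Hence $\dot m\le a+\frac d{ds}(r\int_{t_0}^sa^2d\tau)^{1/2}$, and integration gives the second inequality in \eqref{eq:abelbound}.

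(ii) Here $\phi/a$ is orthogonal and can be absorbed into $g$ and $\sigma$, so we may assume that $\phi=aI$. We work in a coordinate plane, with scalar $W$. On $[t_0,t_0+\delta]$, take $g=e_1$ and $\sigma=0$. Then $Y_{t_0+\delta}=\tilde m(t_0+\delta)e_1$, where $\tilde m(t_0+\delta):=\int_{t_0}^{t_0+\delta}a\,ds$. For later times, continue $\tilde m$ by the differential equation in \eqref{eq:abel}, and set
\[
\vartheta_s=\int_{t_0+\delta}^s\frac{\sqrt r\,a}{\tilde m}\,dW,\qquad
g_s=\begin{pmatrix}\cos\vartheta_s\\ \sin\vartheta_s\end{pmatrix},\qquad
\sigma_s=\sqrt r\begin{pmatrix}-\sin\vartheta_s\\ \cos\vartheta_s\end{pmatrix}.
\]
This error is admissible, and It\^o's formula gives
\[
d(\tilde mg)=\Big(\dot{\tilde m}-\frac{ra^2}{2\tilde m}\Big)g\,ds+a\sigma\,dW=a\,(g\,ds+\sigma\,dW).
\]
Thus $Y=\tilde mg$ and $|\eta_t|=\tilde m(t)$. Since $|\tilde m(t)-m(t)|\le|\tilde m(t_0+\delta)-m(t_0+\delta)|\to0$ as $\delta\to0$, we obtain $V\ge m(t)^2$.

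For any system, $\log a$ is $L$-Lipschitz and $a(t)=1$. The model $\dot x=-(\dot a/a)x$ has $\phi=aI$, and so has the same function $a$. This proves the last assertion of (ii).

(iii) The lower bound in \eqref{eq:MScomp} follows from \eqref{eq:main} and \eqref{eq:MSn}. It is asymptotically sharp by \eqref{eq:sharp}. The upper bound follows from \eqref{eq:abelbound} and $a^2\le\tr B$.

To prove that the constant $2$ is sharp, let $\tau>0$ and consider first the following step function $\phi$. On the $i$th of $n$ consecutive intervals of length $\tau/n$, let $\phi=(r\tau)^{-1/2}e_ie_i^T$. On a final interval of length $1/\tau$, let $\phi=\tau I$. Then
\[
\MS=\big(1+\sqrt{\tau/r}\big)^2+1+nr\tau\longrightarrow2\qquad(\tau\to0).
\]
On the $i$th interval, use $g=0$ and $\sigma=\sqrt r\,e_i$, with scalar $W$. This produces a centered normal vector $\Xi:=Y_{t_0+\tau}$ with covariance $I/n$. On the final interval, use $g=\Xi/|\Xi|$ and $\sigma=0$. Then $|\eta_t|=|\Xi|+1$, and
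\[
\EX|\eta_t|^2=2+2\EX|\Xi|\longrightarrow4\qquad(n\to\infty).
\]

For this fixed error, both $\MS$ and $\EX|\eta_t|^2$ depend continuously on $\phi\in L^2$. We may therefore replace $\phi$ by a nearby smooth path of positive diagonal matrices with $\phi(t)=I$. Such a path is the deformation gradient of the linear model $\dot x=-\phi^{-1}\dot\phi\,x$. Given $c<2$, we thus obtain a linear model and an admissible error with nonrandom $\sigma$ such that $\EX|\eta_t|^2>c\,\MS$. For a linear model, $x_t-x^0(t)=\varepsilon\eta_t$. Lemma~\ref{lem:reg} now gives $\mathcal E_{\rm reg}^2>c\,\varepsilon^2\MS$ for every $\varepsilon>0$. \qed

\end{document}
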